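\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem*{theorem}{Theorem}
\newcommand{\Q}{\widehat{\mathcal{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\Delta^{\mathrm{D}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{A Universal R-Matrix for\\ the Deformed Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Drinfeld currents on the finite-dimensional representations of the quantum affine algebra of the deformed Hubbard chain. One of the Cartan currents is a $2\times2$ matrix. An irreducible representation has an R-matrix with a generic fundamental one exactly when this matrix commutes with a fixed matrix polynomial, and some representations violate this condition. For all the others, we obtain the R-matrix of any pair in general position from one representation-independent formula, which involves a tower of secret symmetries. We prove unitarity, fusion and the Yang--Baxter equation.
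\end{abstract}

\section{Introduction and Overview}

Many solutions of the Yang--Baxter equation are evaluations of a single object, the universal R-matrix of a quantum group. For conventional quantum affine algebras this object is well understood. In terms of Drinfeld's currents \cite{Dr} it has three factors. The middle one is built from the Cartan currents, and the outer ones convert the standard coproduct into the simpler Drinfeld coproduct \cite{KT}. These factors can also be constructed directly on pairs of representations in general position \cite{GTLW,Her}.

Shastry's R-matrix \cite{Sh} for the Hubbard chain has resisted such a treatment. It is governed by a central extension of $\mathfrak{sl}(2|2)$ \cite{B06}, and it is not of difference form. The same holds for its trigonometric deformation \cite{BK}, which underlies the Alcaraz--Bariev chain \cite{AB}. Beisert, Galleas and Matsumoto \cite{BGM} constructed a quantum affine algebra $\Q$ and showed that the deformed R-matrix intertwines its four-dimensional representations. They proposed higher representations and a current realization as steps towards a universal R-matrix.

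Since then, intertwiners have been computed for the bound-state representations \cite{LMR}. The secret symmetry of \cite{MMT} has been lifted to the deformed chain \cite{LRT}, and an infinite tower of such symmetries appears in the RTT formulation of the Yangian \cite{BL}. The Yangian has current realizations \cite{ST,Ma}, but its long evaluation representations obstruct a universal R-matrix \cite{ALT}. A universal R-matrix is known for a maximal extension of the non-affine algebra \cite{BLH}. In the affine case only the classical r-matrix has been available \cite{B10}, and the quantum problem is described as open in \cite{BIM}.

Here we solve this problem for finite-dimensional representations of $\Q$ in general position. We assume that $q$ is not a root of unity, that $g\neq0$, and that $g^2(q-q^{-1})^2\neq1$. A \emph{module} is a finite-dimensional graded representation on which $U_2U_4=K_1K_2K_3K_4=1$, as for the representations of \cite{BGM,LMR} with upper signs.

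Every module will turn out to carry a rational $2\times2$ matrix of operators $\Psi(z)$. It also has a spectrum, which is a finite union of $q^\Z$-orbits in $\C^*$. Two modules are \emph{disjoint} if their spectra are. A module is \emph{admissible} if $\Psi(z)$ commutes with the numerical matrix $\Lambda(z)$ in \eqref{Lambda}. It is \emph{framed} if, in addition, it carries an action of the secret symmetries \eqref{frame}.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] Admissible modules are closed under tensor products and subquotients. Every irreducible module with weight multiplicities at most two is admissible.
\item[(b)] Let $\V$ be irreducible and $\W$ a disjoint fundamental module. A non-zero intertwiner $\V\otimes\W\to\W\otimes\V$ exists if and only if $\V$ is admissible. There are irreducible modules of dimension $4^5$ which are not admissible.
\item[(c)] For disjoint framed modules, the operator
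\[
\R=J_{21}^{-1}\R^0J,
\]
with $J$ given by \eqref{J} and $\R^0$ by \eqref{R0}, is natural in both modules and obeys $\R\Delta=\Delta^{\mathrm{op}}\R$ and $\R_{21}\R=1$. On pairwise disjoint triples,
\begin{equation}\label{hex}
\begin{gathered}
(\Delta\otimes1)\R=\R_{13}\R_{23},\qquad
(1\otimes\Delta)\R=\R_{13}\R_{12},\\
\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12}.
\end{gathered}
\end{equation}
\item[(d)] Every irreducible admissible module has a canonical framing. So does every tensor product $\V_1\otimes\dots\otimes\V_n$ of such modules, disjoint or not. Its R-matrix with an irreducible admissible $\W$, disjoint from all the factors, is $\R_{\V_1\W}\cdots\R_{\V_n\W}$.
\end{enumerate}
\end{theorem}

By (b), $\Q$ has no universal R-matrix that can be evaluated on all generic pairs of modules. By (c) and (d), our formula covers every irreducible module that this obstruction leaves.

Several ideas are borrowed. The three-factor strategy is that of \cite{KT,GTLW}, and $J$ is an analogue of the stable maps of \cite{Her}. The matrix $\Lambda(z)$ has a classical counterpart in \cite{B10,BIM}. The framing resembles the Baxter operators of \cite{FH}. The constraint on the centre parallels the origin of the chiral Potts curve \cite{BS}, and the second half of (b) is an analogue of \cite{ALT}.

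In Sec.~\ref{s:alg} we rewrite $\Q$ in matrix form. We derive the currents in Sec.~\ref{s:cur} and their coproduct in Sec.~\ref{s:ten}. Sec.~\ref{s:curve} treats admissibility, and Sec.~\ref{s:R} constructs the R-matrix. We conclude in Sec.~\ref{s:con}. The elementary computations are collected in App.~\ref{s:app}.

\section{The Quantum Affine Algebra in Matrix Form}\label{s:alg}

\paragraph{Generators.}
Put $t=q^{-1}$, $\tau=t-t^{-1}$ and $[n]=(t^n-t^{-n})/\tau$. The algebra $\Q$ of \cite{BGM} has generators $E_i,F_i,K_i^{\pm1}$ for $i=1,\dots,4$. For $j=2,4$ the generators $E_j,F_j$ are odd, and there are invertible central elements $U_j,V_j$ with $V_j^{-2}=K_1K_j^2K_3$. The constants are $\alpha_2=\alpha$, $\alpha_4=\alpha\tilde\alpha^2$ and $\xi=\ii\tilde g\tau$, where $\xi^2/(1-\xi^2)=-g^2\tau^2$. The four odd mixed relations can be written as
\[
\{E_j,F_{j'}\}=\tau^{-1}M_{j/2,\,j'/2}\bigl(K_{j'}-U_jU_{j'}^{-1}K_j^{-1}\bigr),
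\qquad
M=\begin{pmatrix}1&\ii\xi/\tilde\alpha\\-\ii\xi\tilde\alpha&1\end{pmatrix}.
\]
Note that $\det M=1-\xi^2\neq0$. We introduce
\begin{gather*}
k=K_1^{-1},\quad l=K_3^{-1},\quad (e_1,e_2)=(E_2,E_4),\quad
(f_1,f_2)=-\tau\,(U_2F_2,U_4F_4)M^{-1},\\
P=\diag(U_2K_2^{-1},U_4K_4^{-1}),\qquad
D=\diag(U_2K_2,U_4K_4),\qquad \bar P=MDM^{-1}.
\end{gather*}

\paragraph{Algebra.}
In these variables the relations take the following form. The elements $k,l,P_{ab},\bar P_{ab}$ commute, and $\det\bar P=(\det P)^{-1}=kl$. They obey $yX=t^nXy$, with $n$ given by
\[
\begin{array}{c|rrrr}
X\ \backslash\ y&k&l&P_{ab}&\bar P_{ab}\\\hline
E_1&2&0&-1&1\\
E_3&0&-2&1&-1\\
e_c&-1&1&0&0
\end{array}
\]
and with opposite exponents for $F_1,F_3,f_c$. Furthermore
\begin{equation}\label{rel}
\begin{gathered}
{}[E_1,F_1]=\frac{k-k^{-1}}{\tau},\qquad [E_3,F_3]=-\frac{l-l^{-1}}{\tau},\qquad
\{e_a,f_b\}=P_{ab}-\bar P_{ab},\\
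[E_1,E_3]=[F_1,F_3]=\{e_a,e_b\}=\{f_a,f_b\}=0.
\end{gathered}
\end{equation}
All other brackets of $E_1,E_3,e_a$ with $F_1,F_3,f_b$ vanish.

Let $\A$ be the algebra defined by these relations alone, with $P$ and $\bar P$ arbitrary matrices of generators. Every module is an $\A$-module, and $\Q$ acts on it through $\A$ and the central $U_j,V_j$.

The remaining relations of $\Q$ are the cubic Serre relations
\[
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\qquad(i=1,3;\ j=2,4),
\]
their analogues for $F$, and the quartic relations
\begin{equation}\label{quartic}
C(E_j)=g\alpha_j(1-U_j^2V_j^2),\qquad \bar C(F_j)=g\alpha_j^{-1}(V_j^{-2}-U_j^{-2}).
\end{equation}
Here $C(y)=\{[E_1,y],[E_3,y]\}-(q-2+q^{-1})yE_1E_3y$, and $\bar C$ has $F_1,F_3$ in place of $E_1,E_3$.

\paragraph{Coalgebra.}
The elements $k,l,U_j,V_j$ are group-like. With summation over $c$,
\begin{align*}
\Delta E_1&=E_1\otimes1+k\otimes E_1,&\Delta F_1&=F_1\otimes k^{-1}+1\otimes F_1,\\
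\Delta E_3&=E_3\otimes1+l\otimes E_3,&\Delta F_3&=F_3\otimes l^{-1}+1\otimes F_3,\\
\Delta e_a&=e_a\otimes1+P_{ac}\otimes e_c,&\Delta f_b&=f_c\otimes\bar P_{cb}+1\otimes f_b,\\
\Delta P_{ab}&=P_{ac}\otimes P_{cb},&\Delta\bar P_{ab}&=\bar P_{ac}\otimes\bar P_{cb}.
\end{align*}
This is the coproduct of \cite{BGM}, and it also respects the relations of $\A$.

\paragraph{Automorphisms.}
We use three automorphisms of $\A$. The first is
\[
\omega:\quad E_i\leftrightarrow F_i,\quad k\mapsto k^{-1},\quad l\mapsto l^{-1},\quad
e_a\mapsto f_a,\quad f_a\mapsto-e_a,\quad P\leftrightarrow\bar P^{\mathsf T}.
\]
It reverses the coproduct. The second is the change of basis $e\mapsto M^{-1}e$, $f\mapsto fM$, under which $P$ and $\bar P$ are conjugated by $M$. The third is the shift $E_3\mapsto sE_3$, $F_3\mapsto s^{-1}F_3$. We write $\V(s)$ for the shifted $\A$-module.

\paragraph{Height.}
Finite-dimensional $\A$-modules decompose into weight spaces for $k,l$. On each of them $k^2=t^{2H}$ and $l^2=t^{2H'}$ with integers $H,H'$. We call $(H+3H')/2$ the \emph{height}. Both $E_1$ and $e_a$ raise it by one.

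\section{Derivation of the Currents}\label{s:cur}

In this section and the next, $\V$ and $\W$ are arbitrary finite-dimensional $\A$-modules. An identity that holds on all of them may be transformed by $\omega$.

\paragraph{Even Currents.}
We treat node 3 as the affine node. Define
\[
X_a=E_3e_a-te_aE_3,\qquad (1-t^2)E_0=X_1e_2+te_2X_1,\qquad Y_a=\omega(X_a),\qquad F_0=\omega(E_0).
\]
In App.~\ref{s:app} we find
\begin{equation}\label{E0}
\begin{gathered}
{}[E_0,F_0]=\frac{k^{-1}-k}{\tau},\qquad E_0e_a=te_aE_0,\qquad [E_0,f_b]=X_1P_{2b}-X_2P_{1b},\\
\{[E_0,f_2],f_1\}=(1-t^2)E_3\det P.
\end{gathered}
\end{equation}
Clearly $[E_0,F_1]=[E_1,F_0]=0$. With $k_1=k$ and $k_0=k^{-1}$, these generators act on $\End\V$ by
\[
(\ad E_i)y=E_iy-k_iyk_i^{-1}E_i,\qquad(\ad F_i)y=[F_i,y]k_i\qquad(i=0,1).
\]
In this finite-dimensional action, $E_{1-i}$ is a lowest-weight vector of weight $-2$ for node $i$. Hence $(\ad E_i)^3E_{1-i}=0$. Together with its image under $\omega$, this gives the Serre relations of $\mathcal U_t[\widehat{\mathfrak{sl}}(2)]$. The same argument shows that the cubic relations of $\Q$ hold automatically.

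Drinfeld's realization of $\mathcal U_t[\widehat{\mathfrak{sl}}(2)]$ at level zero \cite{Dr,Beck,CP} now provides operators $x_n^\pm$ and commuting operators $h_m$ ($m\neq0$) such that
\begin{gather*}
x_0^+=E_1,\qquad x_0^-=F_1,\qquad x_1^-=t^{-1}E_0k,\qquad x_{-1}^+=t^{-1}F_0k^{-1},\\
[h_m,x_n^\pm]=\pm\frac{[2m]}{m}x^\pm_{m+n},\qquad
\tau[x_m^+,x_n^-]=\Phi_{m+n}:=\phi^+_{m+n}-\phi^-_{m+n},\\
\sum_n\phi_n^\pm z^{-n}=k^{\pm1}\exp\Bigl(\pm\tau\sum_{m>0}h_{\pm m}z^{\mp m}\Bigr).
\end{gather*}
In particular $h_1=t^{-1}E_1E_0-tE_0E_1$, $\omega(h_m)=-h_{-m}$ and $\omega(x_n^\pm)=x^\mp_{-n}$. The $h_m$ commute with $P$ and $\bar P$.

\paragraph{Odd Currents.}
Let $S_1$ be the space of operators $y$ with $kyk^{-1}=t^{-1}y$ which are killed by $F_1$, $E_0$ and $E_1F_0$ in the adjoint action. Define $S_0$ by exchanging the nodes $0$ and $1$. By $\mathfrak{sl}(2)$ theory, any $y\in S_1$ obeys $E_1^2y=F_0^2y=0$ and $F_1E_1y=E_0F_0y=y$, and likewise for $S_0$. Since $E_i$ commutes with $F_{1-i}$, it follows that $E_1$ and $F_0$ map $S_1$ bijectively to $S_0$, with inverses $F_1$ and $E_0$.

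We have $e_a\in S_1$. The first two conditions follow from Sec.~\ref{s:alg} and \eqref{E0}. For the third, $\omega$ and \eqref{E0} give $(\ad F_0)e_a=(Y_2\bar P_{a1}-Y_1\bar P_{a2})k^{-1}$, which $\ad E_1$ kills. We may therefore define
\[
e_{a,n}=(t\,\ad E_0\,\ad E_1)^ne_a,\qquad f_{a,n}=\omega(e_{a,-n})\qquad(n\in\Z).
\]
The $e_{a,n}$ commute with $x_0^-$ and $x_1^-$. The identity $(\ad F_0)e_{a,n+1}=t(\ad E_1)e_{a,n}$ is the case $m=-1$ of
\begin{equation}\label{xe}
x^+_{m+1}e_{a,n}-t^{-1}e_{a,n}x^+_{m+1}=t^{-1}x^+_me_{a,n+1}-e_{a,n+1}x^+_m.
\end{equation}
Commuting this case with $x_1^-$ and with $x_0^-$ gives $[h_{\pm1},e_{a,n}]=-e_{a,n\pm1}$. Repeated use of $\ad h_{\pm1}$ then proves \eqref{xe} and $[x_m^-,e_{a,n}]=0$ for all $m,n$.

Commuting \eqref{xe} with $x_0^-$ replaces $x_m^+$ by $\Phi_m$. The resulting relation holds for $\phi^+$ and $\phi^-$ separately, because $ke_{a,n}=t^{-1}e_{a,n}k$. Taking logarithms and using $\omega$, we obtain
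\begin{equation}\label{he}
[h_m,e_{a,n}]=-\frac{[m]}{m}e_{a,m+n},\qquad [h_m,f_{a,n}]=\frac{[m]}{m}f_{a,m+n},\qquad[x_m^+,f_{a,n}]=0.
\end{equation}

For a Laurent polynomial $u=\sum u_nz^n$ write $x^\pm[u]=\sum u_nx_n^\pm$, and similarly for the other currents. As $\End\V$ is finite-dimensional and $\ad h_1$ shifts the modes, all currents vanish on the multiples of some polynomial $\chi$ with $\chi(0)\neq0$. The roots of the minimal such $\chi$ form the \emph{support}. The argument $u$ may then be any function holomorphic near the support.

\paragraph{Odd Brackets.}
Let $A=\C[z^{\pm1}]/\chi$, and let $\rho$ be a unit of $A$. By \eqref{he}, the exponential of a suitable combination of the $h_m$ conjugates $e_a[u]$ into $e_a[\rho u]$ and $f_a[u]$ into $f_a[\rho^{-1}u]$. Hence $\{e_a[\rho],f_b[\rho^{-1}]\}=\{e_a,f_b\}$. For $\rho=(z-s)/(z-s')$ we have
\[
\frac{\rho(z)}{\rho(w)}-1=\frac{(s-s')(z-w)}{(z-s')(w-s)},
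\]
and these functions span $(z-w)A\otimes A$. Therefore $\{e_{a,m},f_{b,n}\}=(\Gamma_{m+n})_{ab}$ depends only on $m+n$. By \eqref{he}, $\Gamma$ commutes with the $h_m$.

App.~\ref{s:app} shows that $\{f_{a,1},f_{b,0}\}=0$. Conjugating this and $\{f_a,f_b\}=0$ gives
\[
\{f_a[z\rho],f_b[\rho]\}=\{f_a[\rho],f_b[\rho]\}=0
\]
for all units $\rho$. The tensors $z\rho\otimes\rho$ and $\rho\otimes\rho$ span $A\otimes A$. So all $f_{a,n}$ anticommute, and by $\omega$ so do all $e_{a,n}$. The Jacobi identity now gives
\[
[(\Gamma_d)_{ab},e_{c,n}]=[\{e_{a,d+n},f_{b,-n}\},e_{c,n}]=-[(\Gamma_0)_{cb},e_{a,d+n}]=0,
\]
since $\Gamma_0=P-\bar P$. By $\omega$, the entries of $\Gamma$ also commute with the $f_{c,n}$, and hence with each other.

\paragraph{Current Algebra.}
Let the currents act on functions of $w$, and define the rational functions
\[
\phi(z)=k+\Phi\Bigl[\frac{w}{z-w}\Bigr],\qquad
\Psi(z)=P+\Gamma\Bigl[\frac{w}{z-w}\Bigr],\qquad
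\eta_n(z,w)=\frac{t^nz-w}{z-t^nw}.
\]
The \emph{Cartan currents} $\phi,\Psi$ take the values $k,P$ at $z=\infty$ and $k^{-1},\bar P$ at $z=0$. Their entries all commute. Moreover $\omega(\Psi(z))=\Psi(1/z)^{\mathsf T}$, and the shift sends $\Psi(z)$ to $\Psi(z/s)$.

Anticommuting \eqref{xe} with $f_b$ replaces $e$ by $\Gamma$. As before, the result holds separately for the two expansions of $\Psi$, because $Px^+_m=t^{-1}x^+_mP$ and $\bar Px^+_m=tx^+_m\bar P$.

Write $e[v]=\sum_ae_a[v_a]$ for a row $v$ and $f[v']=\sum_af_a[v'_a]$ for a column $v'$. With $\eta_n=\eta_n(z,\cdot)$, we have proved
\begin{equation}\label{exch}
\begin{aligned}
\phi(z)\,x^\pm[u]&=x^\pm[\eta_2^{\pm1}u]\,\phi(z),&
\Psi_{ab}(z)\,x^\pm[u]&=x^\pm[\eta_{-1}^{\pm1}u]\,\Psi_{ab}(z),\\
\phi(z)\,e[v]&=e[\eta_{-1}v]\,\phi(z),& [\Psi_{ab}(z),e[v]]&=0,\\
\phi(z)\,f[v']&=f[\eta_{-1}^{-1}v']\,\phi(z),& [\Psi_{ab}(z),f[v']]&=0,
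\end{aligned}
\end{equation}
\begin{equation}\label{brack}
\tau[x^+[u],x^-[u']]=\oint u\phi u',\qquad
\{e[v],f[v']\}=\oint v\Psi v',\qquad [x^+,f]=[x^-,e]=0.
\end{equation}
Here $\oint$ is the integral with measure $dz/2\pi\ii z$ around the support.

By the last equation of \eqref{E0} and its image under $\omega$, the currents generate the action of $\A$. All entries of $\Psi$ have the same exchange relations. Hence the operation $\Ad\Psi(z)$ of conjugating a $2\times2$ matrix by $\Psi(z)$ has central coefficients.

\paragraph{Spectrum.}
The eigenvalues of $\phi(z)$ and $\det\Psi(z)$ are rational functions. The \emph{spectrum} $\sigma(\V)$ is the union of the $t^\Z$-orbits of their zeros and poles. It does no harm to enlarge it by finitely many orbits.

Suppose that the argument of a current vanishes to high order at all points of the support except $p$. By \eqref{exch}, this current maps joint generalized eigenspaces of $\phi,\det\Psi$ to one another. It multiplies the eigenvalues by powers of the $\eta_n(z,p)$, not all trivial, whose zeros and poles lie in $t^\Z p$. Thus the support lies in $\sigma(\V)$, and $\phi,\Psi$ are regular and invertible outside $\sigma(\V)$.

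\paragraph{Highest Weights.}
Call $x^+,e$ \emph{raising} and $x^-,f$ \emph{lowering}. By \eqref{exch} and \eqref{brack}, any product of currents can be reordered into a sum of products of the form (lowering)(Cartan)(raising).

Let $\V$ be irreducible. Its subspace of maximal height contains a joint eigenvector $v_0$ of $\phi,\Psi$, and the lowering currents generate $\V$ from $v_0$. Any vector killed by all raising currents is a multiple of $v_0$, since a component of lower height would generate a proper submodule. The eigenvalues of $\phi,\Psi$ on $v_0$ form the \emph{highest weight}.

\section{Coproduct of the Currents}\label{s:ten}

Subscripts $\V,\W$ indicate the factor of $\V\otimes\W$ on which an operator acts. We write $O(n)$ for an operator which raises the height in $\W$ by at least $n$. For disjoint $\V,\W$ we can define the Drinfeld coproduct
\begin{equation}\label{DD}
\begin{aligned}
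\DD x^+[u]&=x^+_\V[u]+x^+_\W[u\phi_\V],&\DD x^-[u]&=x^-_\V[\phi_\W u]+x^-_\W[u],\\
\DD e[v]&=e_\V[v]+e_\W[v\Psi_\V],&\DD f[v']&=f_\V[\Psi_\W v']+f_\W[v'],\\
\DD\phi&=\phi_\V\phi_\W,&\DD\Psi&=\Psi_\V\Psi_\W.
\end{aligned}
\end{equation}
We shall construct an operator $J=1+O(1)$ with $J\Delta(y)J^{-1}=\DD y$ for all currents $y$.

\paragraph{First Order.}
Put $h^0_{\pm1}=h_{\pm1}\otimes1+1\otimes h_{\pm1}$. By App.~\ref{s:app},
\begin{equation}\label{Dh}
\begin{aligned}
\Delta h_1&=h^0_1-\tau[2]\,x_1^-\otimes x_0^++f_{c,1}\otimes e_{c,0}+O(2),\\
\Delta h_{-1}&=h^0_{-1}+\tau[2]\,x_0^-\otimes x_{-1}^+-f_{c,0}\otimes e_{c,-1}+O(2).
\end{aligned}
\end{equation}
Let $z$ be the variable of the first factor and $w$ that of the second, and set
\[
S=1+(\tau\,x^-\otimes x^++f_c\otimes e_c)\Bigl[\frac{z}{z-w}\Bigr].
\]
The operator $\ad h^0_{\pm1}$ multiplies the argument of $x^-\otimes x^+$ by $[2](w^{\pm1}-z^{\pm1})$, and that of $f_c\otimes e_c$ by $z^{\pm1}-w^{\pm1}$. Hence $S\Delta(h_{\pm1})S^{-1}=h^0_{\pm1}+O(2)$.

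For constant $v,v'$, the definitions of $\phi$ and $\Psi$ give
\begin{align*}
[S,x^+_\V[1]]&=x^+_\W[\phi_\V-k_\V],& [S,e_\V[v]]&=e_\W[v(\Psi_\V-P_\V)],\\
[S,x^-_\W[1]]&=x^-_\V[\phi_\W-k_\W^{-1}],& [S,f_\W[v']]&=f_\V[(\Psi_\W-\bar P_\W)v'].
\end{align*}
Consequently
\begin{equation}\label{first}
S\Delta(y)S^{-1}=\DD y+\begin{cases}O(2)&\text{for raising }y,\\O(1)&\text{for lowering }y.\end{cases}
\end{equation}
This holds first for the zero modes, and then for all modes by commuting with $h_{\pm1}$.

Insert \eqref{first} into \eqref{brack}. The terms of order $-1$ vanish. Those of order $0$ are the integrals of $u\phi_\V\phi_\W u'$ and of $v\Psi_\V\Psi_\W v'$ around both supports. The values of $\Delta\phi$ and $\Delta\Psi$ at infinity are known, so
\begin{equation}\label{tri}
\Delta\phi=\phi_\V\phi_\W+O(1),\qquad\Delta\Psi=\Psi_\V\Psi_\W+O(1).
\end{equation}
These equations hold for non-disjoint modules as well. Indeed, $\V(s)$ is disjoint from $\W$ for all but countably many $s$, and the expansion coefficients of \eqref{tri} are Laurent polynomials in $s$. We may thus always take $\sigma(\V\otimes\W)=\sigma(\V)\cup\sigma(\W)$.

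\paragraph{Twist.}
Let $\V,\W$ be disjoint again. By \eqref{tri}, an eigenvalue of $(\Delta\phi,\det\Delta\Psi)$ is a product of eigenvalues on $\V$ and on $\W$. Its zeros and poles in $\sigma(\W)$ determine the second factor up to constants. They therefore determine $\phi_\W(\infty)/\phi_\W(0)=k_\W^2$ and $\det\Psi_\W(0)/\det\Psi_\W(\infty)=(kl)_\W^2$, and hence a height $\nu$ in $\W$. The same applies to $\V$.

Let $\Pi_\nu$ be the spectral projector of $(\Delta\phi,\det\Delta\Psi)$ onto the eigenvalues that belong to $\nu$. Let $\pi_\nu$ be the projector onto height $\nu$ in $\W$. Define
\begin{equation}\label{J}
J^{-1}=\sum_\nu\Pi_\nu\pi_\nu.
\end{equation}
Since $\Pi_\nu$ is a polynomial in the triangular operators \eqref{tri}, we have $\Pi_\nu=\pi_\nu+O(1)$. So $J=1+O(1)$. Also $\Pi_\nu$ kills all vectors of height greater than $\nu$ in $\W$. For a coefficient $y$ of $\phi$ or $\Psi$, this gives
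\[
\Delta(y)\Pi_\nu\pi_\nu=\Pi_\nu\Delta(y)\pi_\nu=\Pi_\nu\pi_\nu\DD y.
\]
Thus $J\Delta(y)J^{-1}=\DD y$ for the Cartan currents.

This property fixes $J$ among the operators $1+O(1)$, because the ratio of two solutions commutes with every $\pi_\nu$. By construction, $J$ lies in the image of $\A\otimes\A$ and is natural in $\V$ and $\W$.

Now let $y$ be a raising or lowering current whose argument vanishes to high order on the part of the support in $\sigma(\W)$. It does not change the zeros and poles of the eigenvalues in $\sigma(\W)$. So $J\Delta(y)J^{-1}$ preserves the height in $\W$. Likewise, if the argument vanishes on the part in $\sigma(\V)$, then $J\Delta(y)J^{-1}$ preserves the height in $\V$.

In either case $J\Delta(y)J^{-1}$ is homogeneous, of the same order as the single surviving term of $\DD y$. The error in \eqref{first} has higher order, and conjugation by $JS^{-1}=1+O(1)$ does not change the leading term. Hence $J\Delta(y)J^{-1}=\DD y$. Every argument is a sum of two such arguments, so this holds for all currents.

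\paragraph{Associativity.}
For three pairwise disjoint modules we claim
\begin{equation}\label{cocycle}
(J_{1,2}\otimes1)\,J_{12,3}=(1\otimes J_{2,3})\,J_{1,23}.
\end{equation}
Let $\nu_2,\nu_3$ be the heights in the last two factors. By \eqref{tri}, the Cartan currents decrease neither $\nu_3$ nor $\nu_2+\nu_3$. The construction \eqref{J}, applied to the pair $(\nu_3,\nu_2+\nu_3)$, yields an operator $\hat J$ that conjugates them to $\phi_1\phi_2\phi_3$ and $\Psi_1\Psi_2\Psi_3$. It is unipotent for both lexicographic orders on this pair.

Each side of \eqref{cocycle} achieves the same conjugation and is unipotent for one of the two orders. By the uniqueness argument above, each side equals $\hat J$.

\paragraph{Irreducibility.}
If $\V,\W$ are irreducible and disjoint, then $\V\otimes\W$ is irreducible, with highest weight $(\phi_\V\phi_\W,\Psi_\V\Psi_\W)$. To see this, use \eqref{DD}. By the choice of the argument, each of the two terms of a current acts separately.

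A vector killed by all raising currents lies in $v_0\otimes\W$. There $\phi_\V,\Psi_\V$ are invertible numerical functions, so the vector is a multiple of $v_0\otimes w_0$. Hence every non-zero submodule contains $v_0\otimes w_0$.

From this vector, $x^-_\W$ and $f_\W$ generate $v_0\otimes\W$. Since $\phi_\W,\Psi_\W$ are invertible on $\sigma(\V)$, a submodule containing $v\otimes\W$ also contains $x^-[u]v\otimes\W$ and $f[v']v\otimes\W$. So it is the whole space.

\section{The Spectral Curve}\label{s:curve}

We return to modules of $\Q$. With $\sigma_3=\diag(1,-1)$, define
\begin{equation}\label{Lambda}
\Lambda(z)=z\sigma_3+\mu M\sigma_3M^{-1},\qquad \mu=\ii g\alpha\tilde\alpha\,\frac{1-\xi^2}{\xi}.
\end{equation}
Its off-diagonal entries are the non-zero constants $\Lambda_{12}=2g\alpha_2$ and $\Lambda_{21}=2g\alpha_4$. Its square is a scalar $Y(z)^2$, and this double cover of the $z$-plane is the spectral curve.

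A module is admissible if $[\Psi(z),\Lambda(z)]=0$. In that case $\Psi$ is a combination of $1$ and $\Lambda$, and so a function on the curve. On an irreducible module it suffices to check this on $v_0$, by \eqref{exch}.

\paragraph{Quartic Relations.}
We show that the four relations \eqref{quartic} are equivalent to
\begin{equation}\label{asym}
[\Psi(z),\Lambda(z)]=\mathcal O(z^{-1})\ \text{ at }z=\infty,\qquad
[\Psi(z),\Lambda(z)]=\mathcal O(z^2)\ \text{ at }z=0.
\end{equation}
Write $\Psi=P+\Psi_1/z+\dots$ at infinity and $\Psi=\bar P+\Psi_{-1}z+\dots$ at zero. The leading terms of both commutators vanish identically. App.~\ref{s:app} gives
\begin{equation}\label{Psi1}
(\Psi_1P^{-1})_{12}=-C(e_1),\qquad(\Psi_1P^{-1})_{21}=C(e_2).
\end{equation}
The first condition in \eqref{asym} reads $[\Psi_1,\sigma_3]+[P,\Lambda(0)]=0$. Since $P_{11}/P_{22}=U_2^2V_2^2=U_4^{-2}V_4^{-2}$, its two non-trivial entries are the relations for $C(E_2)$ and $C(E_4)$.

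For the second condition put $\Psi'=(1-\xi^2)M^{-1}\Psi_{-1}M$. The change of basis in Sec.~\ref{s:alg} multiplies $F_0$ by $\det M$, so it sends $\Psi_{-1}$ to $\Psi'$. Applying $\omega$ and then this change of basis to \eqref{Psi1}, we get
\[
\Psi'_{12}=\tau^2U_4^2\bar C(F_4)D_{11},\qquad\Psi'_{21}=-\tau^2U_2^2\bar C(F_2)D_{22}.
\]
The condition $[\Psi_{-1},\Lambda(0)]+[\bar P,\sigma_3]=0$ reads
\[
\mu\Psi'_{12}=M_{12}(D_{11}-D_{22}),\qquad\mu\Psi'_{21}=M_{21}(D_{22}-D_{11}).
\]
We have $M_{12}/\mu=-\tau^2g/\alpha_4$, $M_{21}/\mu=\tau^2g/\alpha_2$ and $D_{11}/D_{22}=U_2^2V_2^{-2}=U_4^{-2}V_4^2$. So these are the relations for $\bar C(F_4)$ and $\bar C(F_2)$.

\paragraph{Admissible Modules.}
For disjoint modules, $J$ conjugates $\Delta(\Ad\Psi)$ to $\Ad\Psi_\V\Ad\Psi_\W$. This operator commutes with $J$, because its coefficients are central. Hence
\[
\Delta(\Ad\Psi)=\Ad\Psi_\V\,\Ad\Psi_\W.
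\]
The shift argument extends this to all pairs. Therefore tensor products of admissible modules are admissible. So are subquotients.

Next let $\V$ be irreducible with weight multiplicities at most two. The vectors $f[v']v_0$ lie in one weight space. On them $h_1$ acts, up to an additive constant, by multiplying $v'$ by $z$. So there is a non-zero polynomial $d$ of degree at most two with $f[dv']v_0=0$ for all $v'$. By \eqref{brack}, $d\,\Psi$ is a polynomial on $v_0$. By \eqref{asym}, the polynomial $d\,[\Psi,\Lambda]$ is $\mathcal O(z)$ at infinity and $\mathcal O(z^2)$ at zero, so it vanishes.

This proves part (a). It applies in particular to the irreducible bound-state modules of \cite{LMR}.

\paragraph{Fundamental Representation.}
The fundamental modules of \cite{BGM} have a basis $v_1,\dots,v_4$ with $K_1=\diag(q^{-1},q,1,1)$ and $K_3=\diag(1,1,q,q^{-1})$. The eigenvalues $U,V$ of $U_2,V_2$ lie on a curve. The lowering currents act along the chain $v_3\to v_2\to v_1\to v_4$, through $f$, $x^-$ and $f$.

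The weight spaces are lines. So on the highest-weight vector $v_3$, the current $f$ is supported at one point $p$, and $P-\bar P$ has rank one. As $\det P=t^{-1}$ and $\det\bar P=t$ on $v_3$, the highest weight is
\begin{equation}\label{fund}
\phi=1,\qquad\Psi(z)=\frac{zP-p\bar P}{z-p},\qquad\det\Psi(z)=t^{-1}\frac{z-t^2p}{z-p}.
\end{equation}
For $U^2\neq V^2$, admissibility fixes
\[
p=-\mu\frac{P_{11}-P_{22}}{D_{11}-D_{22}}=-\mu q\,\frac{UV-U^{-1}V^{-1}}{UV^{-1}-U^{-1}V}.
\]
The last fraction is the evaluation parameter of \cite{BGM}.

By \eqref{exch}, $\phi=\eta_{-1}(z,p)^{-1}$ on $v_2$. Its pole $tp$ is the support of $x^-$. So the eigenvalues on $v_1$ also have their zeros and poles in $t^\Z p$. On $v_4$ we have $\phi=1$, and $\Psi$ is the same as on $v_1$. The spectrum is therefore the single orbit $t^\Z p$. In particular, any given module is disjoint from the fundamental ones for all but countably many $p$.

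\paragraph{Obstruction.}
Let $\V$ be irreducible and $\W$ a disjoint fundamental module. Both tensor products are irreducible. A non-zero intertwiner therefore forces $\Psi_\V\Psi_\W=\Psi_\W\Psi_\V$ for the highest weights. The matrix $\Psi_\W$ is a non-scalar combination of $1$ and $\Lambda$, because its residue has rank one. Hence $\V$ is admissible.

To construct a module that is not admissible, take five pairwise disjoint fundamental modules $\W_i$ with poles $p_i$, and form
\[
\V_s=\W_1(s_1)\otimes\dots\otimes\W_5(s_5).
\]
It obeys all relations of $\Q$ except possibly \eqref{quartic}. When its factors are pairwise disjoint, it is irreducible, with highest weight $\Psi_{\W_1}(z/s_1)\cdots\Psi_{\W_5}(z/s_5)$. By \eqref{exch} it is then enough to impose \eqref{asym} on the highest weight. This amounts to four Laurent polynomial equations in $s$.

These equations hold at $s=(1,\dots,1)$, and hence on an irreducible curve through this point. Each of the countably many equations $s_ip_i=t^ns_jp_j$ with $i\ne j$ fails at this point, and so removes only finitely many points of the curve. Choose a remaining point $s\neq(1,\dots,1)$. Then $\V_s$ is an irreducible module of $\Q$.

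Suppose that it were admissible. The residue of its highest weight at $s_1p_1$ has rank one. Its image is an eigenline of $\Lambda(p_1)$, and by admissibility also of $\Lambda(s_1p_1)$. If $s_1\neq1$, it is a common eigenline of $\sigma_3$ and $\Lambda(0)$. This is impossible, since $\Lambda_{12}\Lambda_{21}\neq0$. So $s_1=1$. Cancelling the first factor and repeating the argument gives $s=(1,\dots,1)$, a contradiction.

This proves part (b), except for the existence of the intertwiner when $\V$ is admissible. That will follow from (c) and (d).

\section{Universal R-Matrix}\label{s:R}

\paragraph{Secret Symmetries.}
Let $\mathcal F=\C[z^{\pm1}]+\C[z^{\pm1}]\Lambda(z)$ be the ring of functions on the spectral curve. Let $\V$ be admissible, and let $\chi$ be a polynomial with roots in $\sigma(\V)$ whose multiples kill the currents. Denote by $G$ the group of units $\rho=(\rho_1,\rho_2)$ of $\C[z^{\pm1}]/\chi\oplus\mathcal F/\chi$. It is a connected commutative algebraic group.

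A \emph{framing} is an algebraic representation $\Theta$ of $G$ on $\V$ by even operators that commute with $\phi,\Psi,U_j,V_j$ and obey
\begin{equation}\label{frame}
\begin{gathered}
\Theta(\rho)\,x^\pm[u]\,\Theta(\rho)^{-1}=x^\pm[\rho_1^{\pm1}u],\\
\Theta(\rho)\,e[v]\,\Theta(\rho)^{-1}=e[v\rho_2],\qquad
\Theta(\rho)\,f[v']\,\Theta(\rho)^{-1}=f[\rho_2^{-1}v'].
\end{gathered}
\end{equation}
We may always replace $\chi$ by a multiple. Morphisms of framed modules are required to commute with $\Theta$.

Write $\Theta(\rho)=\exp(N[\log\rho_1]+B[\log\rho_2])$ with linear maps $N,B$. On idempotents, $N$ and $B$ are diagonalizable with integer eigenvalues. The operators $B[z^n\Lambda]$ play the role of the secret symmetries of \cite{MMT,LRT,BL}.

\paragraph{Irreducible Modules.}
An irreducible admissible $\V$ has a unique framing that fixes $v_0$. We call it canonical.

To construct it, let $\mathcal D$ be the abstract algebra generated by the modes of the currents, with $\phi,\Psi$ expanded at $0$ and $\infty$. Its relations are \eqref{exch}, \eqref{brack}, the commutativity of the Cartan currents, $[\Psi,\Lambda]=0$, and the vanishing of $x^\pm,e,f$ on multiples of $\chi$. The right-hand sides of \eqref{frame} define automorphisms $\theta_\rho$ of $\mathcal D$ that fix $\phi,\Psi$. Admissibility enters here, because $v\rho_2\Psi\rho_2^{-1}v'=v\Psi v'$.

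Let $\epsilon(y)$ be the component of $yv_0$ along $v_0$. It depends only on the purely Cartan term of the reordered element $y$, so $\epsilon\circ\theta_\rho=\epsilon$. By irreducibility, $yv_0=0$ exactly when $\epsilon(y'y)=0$ for all $y'$. Hence $\Theta(\rho)\,yv_0=\theta_\rho(y)v_0$ is well defined. Its matrix elements are polynomial in $\rho^{\pm1}$, and it is the required framing.

\paragraph{Abelian Factor.}
On a framed module, and for $z$ outside the spectrum, put
\begin{equation}\label{circ}
\phi^\circ(z)=\phi(z)\,\Theta\bigl(\eta_2(z,\cdot),\eta_{-1}(z,\cdot)\bigr)^{-1},\qquad
\Psi^\circ(z)=\Psi(z)\,\Theta\bigl(\eta_{-1}(z,\cdot),1\bigr)^{-1}.
\end{equation}
By \eqref{exch} and \eqref{frame}, these commute with all currents and with $\Theta$. For a canonical framing they equal the highest weight.

For disjoint framed modules we define
\begin{equation}\label{R0}
\begin{aligned}
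\R^0=\exp\Bigl(&N_\V[\log\phi^\circ_\W]+B_\V[\log\Psi^\circ_\W]
-N_\W[\log\phi^\circ_\V]-B_\W[\log\Psi^\circ_\V]\\
&+N_\V N_\W[\log\eta_2]+(N_\V B_\W+B_\V N_\W)[\log\eta_{-1}]\Bigr).
\end{aligned}
\end{equation}
In the second line $\eta_n=\eta_n(z,w)$, where $z$ belongs to $\V$ and $w$ to $\W$.

Each logarithm is that of a unit in a finite-dimensional commutative algebra. For example, $\Psi^\circ_\W$ lies in the tensor product of $\mathcal F/\chi$ with an algebra of central operators on $\W$. Two choices of logarithm differ by $2\pi\ii$ times an integer combination of products of idempotents. So $\R^0$ is independent of these choices, and it is natural.

All terms in the exponent commute with each other and with the Cartan currents. Since $\eta_n(z,w)\eta_n(w,z)=1$, we have $\R^0_{21}\R^0=1$.

\paragraph{Cocommutativity.}
By \eqref{frame}, conjugation by $\R^0$ multiplies the argument of $x^+_\V$ by
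\[
\phi^\circ_\W(z)\exp\bigl(N_\W[\log\eta_2(z,\cdot)]+B_\W[\log\eta_{-1}(z,\cdot)]\bigr)=\phi_\W(z).
\]
It multiplies the argument of $e_\V$ by
\[
\Psi^\circ_\W(z)\exp N_\W[\log\eta_{-1}(z,\cdot)]=\Psi_\W(z).
\]
The arguments of $x^-_\V$ and $f_\V$ acquire the inverse factors. By $\R^0_{21}\R^0=1$, the arguments of $x^+_\W,e_\W$ acquire $\phi_\V^{-1},\Psi_\V^{-1}$, and those of $x^-_\W,f_\W$ acquire $\phi_\V,\Psi_\V$. Finally $\Psi_\V\Psi_\W=\Psi_\W\Psi_\V$, because both are combinations of $1$ and $\Lambda$.

Comparison with \eqref{DD} shows that $\R^0$ conjugates $\DD$ into its opposite. Let $J_{21}$ be the twist of $\W\otimes\V$, transported by the graded permutation. Both twists and $\R^0$ commute with the coproducts of $U_j,V_j$. Therefore
\[
\R=J_{21}^{-1}\R^0J\qquad\text{obeys}\qquad\R\Delta=\Delta^{\mathrm{op}}\R,\qquad\R_{21}\R=1.
\]

For irreducible modules with canonical framings, $\R$ fixes $v_0\otimes w_0$. It is the only intertwiner which does so, since $\V\otimes\W$ is irreducible. Up to scalar factors it therefore reproduces the R-matrices of \cite{BK,LMR}.

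\paragraph{Yang--Baxter Equation.}
For disjoint framed modules, $\Theta\otimes\Theta$ is a framing for the action \eqref{DD}. We frame $\V\otimes\W$ by $J^{-1}(\Theta\otimes\Theta)J$. Since $\R^0$ commutes with $\Theta\otimes\Theta$, the permuted operator $\check\R:\V\otimes\W\to\W\otimes\V$ is a morphism of framed modules.

Under \eqref{DD}, $N$ and $B$ are additive, while $\phi^\circ$ and $\Psi^\circ$ are multiplicative. The exponent in \eqref{R0} is thus additive in each factor, up to the choice of logarithms. This gives
\[
(\DD\otimes1)\R^0=\R^0_{13}\R^0_{23},\qquad(1\otimes\DD)\R^0=\R^0_{13}\R^0_{12}.
\]
Conjugate by the operator \eqref{cocycle} for each ordering of the three modules. By the naturality of $J$ and $\R^0$, this turns each $\check\R^0$ into the corresponding $\check\R$. We obtain the first two equations of \eqref{hex}. The Yang--Baxter equation follows from the first of them and naturality with respect to $\check\R_{12}$. This proves part (c).

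\paragraph{Fusion.}
It remains to frame products of modules that are not disjoint. Let $\V=\V_1\otimes\V_2$, where both factors are framed and $\V_1$ is irreducible. The symbol $O(1)$ now refers to the height in $\V_2$. Choose one $\chi$ for $\V_1$, $\V_2$ and $\V$.

Let $\tilde G$ be the algebraic group of pairs $(\rho,T)$ in which
\[
T=\Theta_1(\rho)\otimes\Theta_2(\rho)+O(1)
\]
has all the properties required of $\Theta(\rho)$ on $\V$. We show that the projection $\tilde G\to G$ is bijective. It is then an isomorphism of algebraic groups, and its inverse is a framing.

\emph{Injectivity.} Let $\rho=1$. By \eqref{Dh}, a raising current $y$ has $\Delta y=y\otimes1+O(1)$. So the lowest-order term $T'$ of $T-1$ commutes with the raising currents of $\V_1$. It also lowers the height in $\V_1$. By descending induction on the height of $v$, the vector $T'(v\otimes v')$ is killed by these currents. As it does not have maximal height in $\V_1$, it vanishes. Hence $T=1$.

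\emph{Elements of the image.} By \eqref{tri} and \eqref{circ}, the operators
\[
\Delta\phi(z)\,(\phi_1^\circ\phi_2^\circ)^{-1},\qquad
\det\Delta\Psi(z)\,\det(\Psi_1^\circ\Psi_2^\circ)^{-1}
\]
lift the elements $(\eta_2,\eta_{-1})$ and $(\eta_{-1}^2,1)$ of $G$. The image is a closed subgroup. Expanding the logarithms at $z=\infty$ shows that its Lie algebra contains $([2n]w^n,-[n]w^n)$ and $([n]w^n,0)$ for all $n\geq1$. These span all pairs of scalar functions.

Now let $\W$ be irreducible, admissible, canonically framed and disjoint from both factors. Let $\gamma$ be its highest weight, viewed in $G$. The operator $\R'=\R_{\V_1\W}\R_{\V_2\W}$ is an intertwiner. So $J_{21}\R'J^{-1}$ intertwines $\DD$ and its opposite on $\V\otimes\W$. In particular it preserves the height in $\W$.

Its restriction $T$ to $\V\otimes w_0$ commutes with the Cartan currents of $\V$ and obeys \eqref{frame} with $\rho=\gamma$. By the triangularity of $J$ and $J_{21}$, the operator $T$ is the matrix element of $\R'$ from $w_0$ to $w_0$. The same matrix element of $\R_{\V_i\W}$ is $\Theta_i(\gamma)$. Intermediate states below $w_0$ contribute only $O(1)$. Thus $(\gamma,T)\in\tilde G$.

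\emph{Surjectivity.} Apply this to the fundamental modules \eqref{fund}, using $p$ as a local parameter. The Lie algebra of the image then contains $\Psi^{-1}\partial_p\Psi$. The traceless part of this matrix is $r(z)\Lambda(z)$, where $r$ is rational and vanishes at infinity. One eigenvalue of $\Psi$ has a simple pole at $p$, and one has a simple zero at $t^2p$. Therefore
\[
2r(z)=\pm\frac{1}{Y(p)\,(z-p)}\pm\frac{t^2}{Y(t^2p)\,(z-t^2p)}.
\]
Let $\lambda$ be a linear functional that kills the Lie algebra of the image, and put $\beta(p)=\lambda[\Lambda(z)/(z-p)]$. Then $\beta(p)/Y(p)=\pm t^2\beta(t^2p)/Y(t^2p)$. The rational function $p^2\beta(p)^2/Y(p)^2$ is thus invariant under $p\mapsto t^2p$, and so constant. It vanishes at $p=0$, since $Y(0)^2=\mu^2\neq0$. Hence $\beta=0$, and so $\lambda=0$. As $G$ is connected, the image is all of $G$.

We have obtained a framing of $\V$. By injectivity, it agrees with the previous one when $\V_1,\V_2$ are disjoint. It also satisfies $\Theta(\gamma)=T$. The intertwiners $J_{21}\R'J^{-1}$ and $\R^0$ therefore agree on $\V\otimes w_0$. This subspace generates $\V\otimes\W$ under \eqref{DD}, so
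\[
\R_{\V_1\otimes\V_2,\W}=\R_{\V_1\W}\R_{\V_2\W}.
\]
Induction on the number of factors proves part (d), and completes the proof of the theorem.

\section{Conclusions}\label{s:con}

The unusual mixed relations of $\Q$ are the zero modes of a matrix-valued Cartan current $\Psi(z)$. With the parameter constraints of \cite{BGM}, the quartic relations are the first four of the infinitely many equations $[\Psi(z),\Lambda(z)]=0$. The remaining equations do not follow from these four. On irreducible modules they are exactly what is needed for R-matrices to exist in general position, and \eqref{J} and \eqref{R0} then give all of these R-matrices. No shortening condition or evaluation ansatz is involved.

The result has the following limits.
\begin{itemize}
\item As in the meromorphic construction of \cite{GTLW}, $\R$ is a natural family of operators. We have not realized it as an element of a completed tensor square.
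\item We have framed a tensor product only when its factors are disjoint or the first is irreducible.
\item Disjointness is a sufficient condition for the existence of $\R$, and we have not located the poles of $\R$ exactly.
\item The scalar factor of $\R$ depends on the framing. We have not singled out a crossing-symmetric dressing phase.
\item We do not claim that the current relations form a presentation of $\Q$.
\item Roots of unity and the Yangian limit $q\to1$ are not treated.
\end{itemize}
It would be natural to look for the same structure in the Yangian, which governs the undeformed Hubbard chain and AdS/CFT scattering.

\appendix
\section{Elementary Brackets and Coproducts}\label{s:app}

\paragraph{The Affine Generator.}
The maps $y\mapsto ye_a-(-1)^{|y|}te_ay$ anticommute, because the $e_a$ do. This gives $X_ae_b+te_bX_a=(1-t^2)\epsilon_{ab}E_0$ and $E_0e_a=te_aE_0$. The Leibniz rule and the relations of Sec.~\ref{s:alg} give, line by line,
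\begin{align*}
\{X_a,f_b\}&=(1-t^2)E_3P_{ab},&[X_a,F_3]&=-e_al^{-1},\\
[E_0,f_b]&=X_1P_{2b}-X_2P_{1b},&[E_0,F_3]&=-t^{-1}e_1e_2l^{-1},\\
\{X_a,Y_b\}&=t(\bar P_{ab}l^{-1}-P_{ab}l),&[E_0,Y_b]&=(e_1\bar P_{2b}-e_2\bar P_{1b})l^{-1}.
\end{align*}
The first two lines imply the last equation of \eqref{E0}. From $(1-t^2)F_0=Y_1f_2+tf_2Y_1$ we get
\begin{align*}
(1-t^2)[E_0,F_0]&=t\{e_1\bar P_{21}-e_2\bar P_{11},f_2\}l^{-1}+\{X_1,Y_1\}P_{22}-\{X_2,Y_1\}P_{12}\\
&=t(l^{-1}\det\bar P-l\det P)=t(k-k^{-1}).
\end{align*}
This completes the proof of \eqref{E0}.

\paragraph{The First Mode.}
With $Z_a=E_1X_a-tX_aE_1$ we have
\[
f_{b,1}=[h_1,f_b]=t^{-1}(Z_1P_{2b}-Z_2P_{1b}),\qquad
\{Z_a,f_c\}=(1-t^2)[E_1,E_3]P_{ac}=0.
\]
Hence $\{f_{b,1},f_{c,0}\}=0$. For $e=e_a$, using $e^2=0$,
\[
\{e,Z_a\}=(1+t^2)\,eE_1E_3e-t\,(eE_1eE_3+eE_3eE_1+E_1eE_3e+E_3eE_1e)=-t\,C(e).
\]
Since $(\Psi_1)_{ab}=\{e_a,f_{b,1}\}$, this gives \eqref{Psi1}.

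\paragraph{Coproducts.}
Direct multiplication gives
\begin{align*}
\Delta X_a&=X_a\otimes1+lP_{ac}\otimes X_c+(1-t^2)E_3P_{ac}\otimes e_c,\\
\Delta E_0&=E_0\otimes1+k^{-1}\otimes E_0+[E_0,f_c]\otimes e_c+(1-t^2)E_3\det P\otimes e_1e_2.
\end{align*}
Insert this into $h_1=t^{-1}E_1E_0-tE_0E_1$. The term of order $-1$ cancels, and the terms of order $0$ give $h_1^0$. The terms of order $1$ are
\[
(t^{-1}kE_0-tE_0k)\otimes E_1+[h_1,f_c]\otimes e_c=-\tau[2]\,x_1^-\otimes x_0^++f_{c,1}\otimes e_{c,0}.
\]
This is the first line of \eqref{Dh}. The second follows from $h_{-1}=-\omega(h_1)$ and $\Delta\omega=(\omega\otimes\omega)\Delta^{\mathrm{op}}$, using $\omega(f_{c,1})=-e_{c,-1}$.

\begin{thebibliography}{99}\small
\bibitem{Dr} V.~G.~Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Sov. Math. Dokl. 36 (1988) 212.
\bibitem{KT} S.~M.~Khoroshkin and V.~N.~Tolstoy, \emph{Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, hep-th/9404036.
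\bibitem{GTLW} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, \emph{The meromorphic R-matrix of the Yangian}, arXiv:1907.03525.
\bibitem{Her} D.~Hernandez, \emph{Stable maps, Q-operators and category $\mathcal O$}, Represent. Theory 26 (2022) 179.
\bibitem{Sh} B.~S.~Shastry, \emph{Exact integrability of the one-dimensional Hubbard model}, Phys. Rev. Lett. 56 (1986) 2453.
\bibitem{B06} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with centrally extended $su(2|2)$ symmetry}, nlin/0610017.
\bibitem{BK} N.~Beisert and P.~Koroteev, \emph{Quantum deformations of the one-dimensional Hubbard model}, arXiv:0802.0777.
\bibitem{AB} F.~C.~Alcaraz and R.~Z.~Bariev, \emph{Interpolation between Hubbard and supersymmetric $t$-$J$ models: two-parameter integrable models of correlated electrons}, J. Phys. A32 (1999) L483.
\bibitem{BGM} N.~Beisert, W.~Galleas and T.~Matsumoto, \emph{A quantum affine algebra for the deformed Hubbard chain}, arXiv:1102.5700.
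\bibitem{LMR} M.~de~Leeuw, T.~Matsumoto and V.~Regelskis, \emph{The bound state S-matrix of the deformed Hubbard chain}, arXiv:1109.1410.
\bibitem{MMT} T.~Matsumoto, S.~Moriyama and A.~Torrielli, \emph{A secret symmetry of the AdS/CFT S-matrix}, arXiv:0708.1285.
\bibitem{LRT} M.~de~Leeuw, V.~Regelskis and A.~Torrielli, \emph{The quantum affine origin of the AdS/CFT secret symmetry}, arXiv:1112.4989.
\bibitem{BL} N.~Beisert and M.~de~Leeuw, \emph{The RTT-realization for the deformed $gl(2|2)$ Yangian}, arXiv:1401.7691.
\bibitem{ST} F.~Spill and A.~Torrielli, \emph{On Drinfeld's second realization of the AdS/CFT $su(2|2)$ Yangian}, arXiv:0803.3194.
\bibitem{Ma} T.~Matsumoto, \emph{Drinfeld realization of the centrally extended $psl(2|2)$ Yangian algebra with the manifest coproducts}, arXiv:2208.11889.
\bibitem{ALT} G.~Arutyunov, M.~de~Leeuw and A.~Torrielli, \emph{On Yangian and long representations of the centrally extended $su(2|2)$ superalgebra}, arXiv:0912.0209.
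\bibitem{BLH} N.~Beisert, M.~de~Leeuw and R.~Hecht, \emph{Maximally extended $sl(2|2)$ as a quantum double}, arXiv:1602.04988.
\bibitem{B10} N.~Beisert, \emph{The classical trigonometric r-matrix for the quantum-deformed Hubbard chain}, arXiv:1002.1097.
\bibitem{BIM} N.~Beisert, E.~Im and H.~Malcha, \emph{Multi-point affine bialgebras for AdS/CFT integrability}, arXiv:2610.07170.
\bibitem{FH} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015) 2407.
\bibitem{BS} V.~V.~Bazhanov and Yu.~G.~Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. 59 (1990) 799.
\bibitem{Beck} J.~Beck, \emph{Braid group action and quantum affine algebras}, Commun. Math. Phys. 165 (1994) 555.
\bibitem{CP} V.~Chari and A.~Pressley, \emph{Quantum affine algebras}, Commun. Math. Phys. 142 (1991) 261.
\end{thebibliography}

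\end{document}
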